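\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Sharp Nucleation Criteria and an Uncertainty Relationship for Thermodynamically Admissible Cross-Diffusion Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stable local feedbacks can nucleate cross-diffusion waves when transport obeys the second law of thermodynamics. The result holds for any number of coupled fields, and so includes the $4\times4$ Thermo-Hydro-Mechano-Chemical (THMC) system. Let $s_1\ge s_2$ be the two largest eigenvalues of the symmetric part of the reaction Jacobian in the entropy metric. A diffusion matrix with positive entropy production can make a wave the first instability if and only if $s_1+s_2>0$. For transport that also obeys Onsager reciprocity we obtain an exact formula for the supremum of the wave growth rates. Given $s_1>0$, reciprocal transport can always amplify waves if $s_1+4s_2\ge0$, and can always make them the first instability if $s_2\ge0$. The constant $4$ is optimal for every number of fields from three upwards, and the last condition is optimal for three fields. Packets of growing waves obey an uncertainty relationship whose sharp constant we identify.
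\end{abstract}

\maketitle

\section{Introduction}

In 1931 Lars Onsager showed that the coefficients linking one thermodynamic force to the flux of another cannot be chosen freely \cite{Onsager}. The second law makes their matrix positive, and microscopic reversibility makes it symmetric. Two decades later Alan Turing found that diffusion can destabilize a stable reaction, and that with three species the instability can be a travelling wave \cite{Turing}. This contribution asks which reactions can be driven into waves by transport that respects Onsager's constraints.

Regenauer-Lieb, Hu and Schrank \cite{Source} proposed that waves of the THMC reaction-cross-diffusion equations set internal material scales and carry a mesoscopic uncertainty relationship; see also \cite{SolidEarth}. Building on work in chemistry and on excitable media \cite{Vanag,Tsyganov}, they associated nucleation with a negative determinant of the characteristic matrix. The detailed criterion was deferred, and the uncertainty relationship was put forward as an analogy with the Schr\"odinger equation.

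The closest rigorous results are due to Villar-Sep\'ulveda, Champneys and Krause. For diagonal diffusion, wave instabilities were related to principal submatrices of the Jacobian in \cite{VC}, extending the three-species analysis of \cite{Anma}. For unrestricted cross-diffusion, Ref.~\cite{VCK} shows that a generic stable Jacobian with at least three species admits a wave instability. Its authors point out that their diffusion matrices need not be symmetric or thermodynamically admissible. Thermodynamically consistent models show that oscillations can arise from non-reciprocal kinetics \cite{Aslyamov,Evans}. It is also known that diffusion-driven instability requires \emph{reactivity}, that is, a positive eigenvalue of the symmetric part of the Jacobian \cite{Neubert}, unless the symmetric part of the transport matrix is indefinite \cite{Monti}.

Here we give a necessary and sufficient condition for wave instability under each of the two thermodynamic constraints. We also address a stronger question: can the wave appear \emph{first}, with no stationary instability at any wavelength? We settle this completely under the second law. Under reciprocity we find the best dimension-independent sufficient condition in terms of $s_1$ and $s_2$.

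\section{Wave Equations}

\subsection{Constitutive Assumptions}

Consider $N\ge2$ fields $\mathbf C$, with $N=4$ for THMC coupling, near a uniform steady state $\mathbf C_0$ of the local reactions $\mathbf r$. Let $\mathcal H\succ0$ be minus the Hessian of the entropy density at $\mathbf C_0$, and let $\mathcal L$ be the Onsager matrix. The equation of state fixes $\mathcal H$. As in \cite{Source}, we take constant transport coefficients and one space dimension:
\begin{equation}
\partial_t\mathbf C=\mathcal L\mathcal H\,\partial_x^2\mathbf C+\mathbf r(\mathbf C).
\end{equation}
In the variables $u=\mathcal H^{1/2}(\mathbf C-\mathbf C_0)$ the entropy metric is Euclidean, and
\begin{equation}
\label{eq:model}
\partial_tu=D\,\partial_x^2u+f(u),\qquad
D=\mathcal H^{1/2}\mathcal L\mathcal H^{1/2},\qquad
J=f'(0)=\mathcal H^{1/2}\mathbf r'(\mathbf C_0)\mathcal H^{-1/2}.
\end{equation}
Write $\sym X=(X+X^T)/2$. We call $D$ \emph{dissipative} if $\sym D\succ0$, which means that transport produces entropy. We call $D$ \emph{reciprocal} if in addition $D=D^T$. The larger class allows antisymmetric couplings of Casimir type \cite{Casimir}, such as those in the Schr\"odinger analogy of \cite{Source}. The two smallest eigenvalues of $\sym D$ are denoted by $d_1\le d_2$.

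Throughout, $J$ is \emph{stable}: all its eigenvalues have negative real part. We split
\begin{equation}
J=S+A,\qquad S=\sym J .
\end{equation}
The matrix $S$ has eigenvalues $s_1\ge\dots\ge s_N$ and orthonormal eigenvectors $e_1,\dots,e_N$. In the original variables the $s_i$ are the roots of $\det(\sym(\mathcal H\mathbf r')-s\mathcal H)=0$, so they do not depend on the units of the fields.

For a subspace $V\subset\RR^N$, the symbol $X_V$ denotes the compression of a matrix $X$ to $V$ by orthogonal projection. For a two-dimensional subspace (a plane) $\Pi$ with orthonormal basis $q,q'$, we write $b_1\ge b_2$ for the eigenvalues of $S_\Pi$, and $a=|q^TAq'|$. A scalar added to a matrix stands for that multiple of the identity.

\subsection{Criterion for Nucleation}

A perturbation proportional to $e^{\lambda t+ikx}$ requires $\lambda=\sigma+i\omega$ to be an eigenvalue of $J-\mu D$, where $\mu=k^2$. We call it a \emph{wave mode} if $\omega\ne0$. The matrix $D$ is \emph{wave-unstable} if some wave mode has $\sigma>0$. It is a \emph{wave threshold} if no mode has $\sigma>0$, some mode has $\sigma=0$, and every mode with $\sigma=0$ is a wave mode. The neutral wavenumbers are then nonzero because $J$ is stable. Lemma~\ref{lem:onset} below shows that just beyond a wave threshold there are growing modes, and that all of them are waves.

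\begin{theorem}[Second law]
\label{th:second}
For stable $J$ the following are equivalent:
(i) $s_1+s_2>0$;
(ii) some dissipative $D$ is wave-unstable;
(iii) some dissipative $D$ is a wave threshold.
\end{theorem}

\begin{theorem}[Reciprocal growth]
\label{th:growth}
Let $J$ be stable with $s_1>0$. The supremum of $\sigma$ over all wave modes of all reciprocal $D$ equals
\begin{equation}
\label{eq:sigmaR}
\sigma_R=\max_{\Pi}\ \min\Big\{\frac{b_1+b_2}{2},\ b_2+a\Big\}.
\end{equation}
Thus a reciprocal wave-unstable $D$ exists if and only if $\sigma_R>0$. If $s_2<0$, then
\begin{equation}
\label{eq:quarter}
\frac{s_1}{4}+s_2<\sigma_R\le\frac{s_1+s_2}{2}.
\end{equation}
For every $N\ge3$ and every pair with $-s_1<s_2<0$, neither bound can be improved.
\end{theorem}

\begin{theorem}[Reciprocal onset]
\label{th:onset}
Let $J$ be stable. A reciprocal wave threshold exists if some plane has $\tr J_\Pi>0$ and $\det J_\Pi>0$. This is always the case when $s_1>0$ and $s_2\ge0$. For every pair $s_1>0>s_2$ there is a stable $3\times3$ Jacobian with no reciprocal wave threshold.
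\end{theorem}

The resulting regimes are collected in Table~\ref{tab:regimes}.

\begin{table}[h]
\caption{What a suitable admissible diffusion matrix can achieve for stable kinetics with $s_1>0$ and $N\ge3$.}
\label{tab:regimes}
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Kinetics & Dissipative $D$ & Reciprocal $D$\\
\midrule
$s_2\le-s_1$ & no growing wave & no growing wave\\
$-s_1<s_2<-s_1/4$ & wave threshold & growing waves for some $J$ only\\
$-s_1/4\le s_2<0$ & wave threshold & growing waves; threshold can fail ($N=3$)\\
$s_2\ge0$ & wave threshold & wave threshold\\
\bottomrule
\end{tabular}
\end{table}

\section{Uncertainty through Cross-Diffusion at the Meso-Scale}
\label{sec:uncertainty}

The real and imaginary parts of the eigenvector of a wave mode span a plane $\Pi$ that is invariant under $J-k^2D$. The restriction to this plane is $J_\Pi-k^2D_\Pi$, and its trace is $2\sigma$. By eigenvalue interlacing, $\tr J_\Pi\le s_1+s_2$ and $\tr D_\Pi\ge d_1+d_2$. Hence
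\begin{equation}
\label{eq:trace}
2\sigma+k^2(d_1+d_2)\le s_1+s_2 .
\end{equation}
This proves (ii)$\Rightarrow$(i) in Theorem~\ref{th:second}. It is the linear form of the area-contraction argument behind Bendixson criteria in higher dimensions \cite{Smith,Muldowney}. The substance of Theorem~\ref{th:second} is the converse.

Inequality (\ref{eq:trace}) also limits how well a wave can be located. A \emph{growing packet} is a nonzero $u\in L^2(\RR;\RR^N)$ whose Fourier transform $\hat u(k)$ is, for almost every $k$, a combination of eigenvectors of wave modes with $\sigma>0$. The normalized density $|u|^2/\int|u|^2dx$ plays the role of a probability density. Let $\Delta x$ be its standard deviation.

\begin{theorem}[Uncertainty relationship]
\label{th:uncertainty}
For stable $J$ and dissipative $D$, every growing packet satisfies
\begin{equation}
\label{eq:uncertainty}
(\Delta x)^2\,(s_1+s_2)\ \ge\ \pi^2\,(d_1+d_2).
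\end{equation}
For every $N\ge3$ and every pair $s_1\ge s_2$ with $s_1+s_2>0$, the constant $\pi^2$ is optimal, even among reciprocal $D$.
\end{theorem}

\begin{proof}
Put $\Sigma=s_1+s_2$ and $k_+^2=\Sigma/(d_1+d_2)$. We may assume that $\Delta x$ is finite and that the packet is centred at $x=0$. Then $\hat u\in H^1$ and $(\Delta x)^2=\int|\hat u'|^2/\int|\hat u|^2$. The transform vanishes for $|k|\ge k_+$ by (\ref{eq:trace}), and near $k=0$ by the stability of $J$. Wirtinger's inequality on $(-k_+,0)$ and on $(0,k_+)$ gives $\Delta x\ge\pi/k_+$, which is (\ref{eq:uncertainty}).

For optimality take
\begin{equation}
\label{eq:upperexample}
J=\begin{pmatrix}s_1&w&0\\-w&s_2&\alpha\\0&-\alpha&-\tau\end{pmatrix}\oplus(-\tau I_{N-3}),\qquad
\alpha^2=2\tau\Sigma,\qquad \Delta:=s_1s_2+w^2>2s_1\Sigma .
\end{equation}
The first block has characteristic polynomial
\[
\lambda^3+(\tau-\Sigma)\lambda^2+(\Delta+\tau\Sigma)\lambda+\tau(\Delta-2s_1\Sigma).
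\]
For large $\tau$ the Routh--Hurwitz test shows that $J$ is stable, and $s_1,s_2$ are the two largest eigenvalues of $S$. Since $\Delta>\Sigma^2$, the leading $2\times2$ block has a non-real eigenvalue $\lambda_0$ with real part $\Sigma/2$. Let $z_0$ be its eigenvector.

Take $D=\diag(d,d,1/\epsilon,\dots,1/\epsilon)$ and multiply the last $N-2$ rows of the eigenvalue equation by $\epsilon$. The implicit function theorem at $\epsilon=0$ gives an eigenpair with $\lambda_\epsilon(k)\to\lambda_0-dk^2$ and $z_\epsilon(k)\to(z_0,0)$. The convergence is in $C^1$ on compact subsets of $(0,k_+)$. For $\chi\in C_c^\infty(0,k_+)$ set $\hat u=\chi z_\epsilon$ for $k>0$, and extend by complex conjugation to $k<0$. For small $\epsilon$ this is a growing packet, and $(\Delta x)^2\to\int|\chi'|^2/\int|\chi|^2$. The infimum of this quotient is $\pi^2/k_+^2$.
\end{proof}

\section{Cross-Diffusion Waves under Onsager Reciprocity}

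This section proves Theorem~\ref{th:growth}.

\subsection{The Attainable Growth Rate}

Let $D$ be reciprocal, and let $\Pi$ be the invariant plane of a wave mode. The restriction $J_\Pi-\mu D_\Pi$ has antisymmetric part $A_\Pi$. Its symmetric part has eigenvalues $\sigma\pm\delta$ for some $\delta\ge0$, and $\omega^2=a^2-\delta^2$. Therefore $\delta<a$. Since $\mu D_\Pi\succeq0$, we have $2\sigma\le b_1+b_2$ and $\sigma-\delta\le b_2$. It follows that $\sigma\le\sigma_R$.

Conversely, take a plane with $a>0$ and a number $\sigma<\min\{(b_1+b_2)/2,\,b_2+a\}$. There is then a $\delta\in[0,a)$ with $\sigma-b_2<\delta<b_1-\sigma$. Use an orthonormal basis that starts with the eigenvectors of $S_\Pi$, and let $J_{21}$ be the lower left $(N-2)\times2$ block of $J$. Set
\begin{equation}
D=\begin{pmatrix}D_\Pi&J_{21}^T\\J_{21}&\tau I\end{pmatrix},\qquad
D_\Pi=\diag(b_1-\sigma-\delta,\ b_2-\sigma+\delta)\succ0 .
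\end{equation}
For large $\tau$ this matrix is reciprocal. The matrix $J-D$ is block triangular and has the eigenvalues $\sigma\pm i\sqrt{a^2-\delta^2}$. Stability and $s_1>0$ force $A\ne0$, so planes with $a>0$ are dense. This proves (\ref{eq:sigmaR}).

The upper bound in (\ref{eq:quarter}) follows by interlacing. It is attained by (\ref{eq:upperexample}), where the plane of $e_1,e_2$ has $a>(b_1-b_2)/2$.

\subsection{The Feedback Required by Stability}

A reactive system can be stable only if its reactive direction is strongly coupled to the others. This coupling yields the lower bound. Let $s=s_1>0$ and $m=-s_2>0$, and split off the direction $e_1$:
\begin{equation}
\label{eq:split}
J=\begin{pmatrix}s&g^T\\-g&J'\end{pmatrix},\qquad M=-\sym J'\succeq m .
\end{equation}
For real $\lambda\ge0$ we have $\det(\lambda-J')>0$ and $Z(\lambda):=\sym\big[(\lambda-J')^{-1}\big]\succ0$. Define
\begin{equation}
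\varphi(\lambda,y)=\lambda-s+y^TZ(\lambda)y .
\end{equation}
The Schur complement formula gives $\det(\lambda-J)=\det(\lambda-J')\,\varphi(\lambda,g)$. Stability therefore implies
\begin{equation}
\label{eq:phi}
\varphi(\lambda,g)>0\qquad(\lambda\ge0).
\end{equation}
In particular $g\neq0$. With $y=(\lambda-J')^{-1}g$ we have $g^TZg=g^Ty=y^T(M+\lambda)y$. The Cauchy--Schwarz inequality then gives $g^TZg\le g^T(M+\lambda)^{-1}g$, so
\begin{equation}
\label{eq:feedback}
g^T(M+\lambda)^{-1}g>s-\lambda\qquad(\lambda\ge0).
\end{equation}

For $\beta\in[0,1]$ let
\[
v(\beta)=\max_{|q|=1}\big(\beta g^Tq-q^TMq\big).
\]
This function is continuous, and $v(0)=-m$. A maximizer satisfies $\beta g=2(M+\nu)q$ for some multiplier $\nu$. Its value exceeds that of another unit vector $q'$ by $(q'-q)^T(M+\nu)(q'-q)$. Hence $M+\nu\succeq0$, that is, $\nu\ge-m$. Moreover
\begin{equation}
\label{eq:value}
v=q^T(M+\nu)q+\nu=q^TMq+2\nu .
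\end{equation}
For $\beta=1$ apply (\ref{eq:feedback}) with $\lambda=\max(\nu,0)$:
\[
s-\lambda<4q^T(M+\nu)(M+\lambda)^{-1}(M+\nu)q\le4q^T(M+\nu)q=4\big(v(1)-\nu\big).
\]
For either sign of $\nu$ this gives $v(1)>s/4-m$.

We can thus choose $\beta$ with $s/4-m<v(\beta)<s/3-m$. Let $\Pi$ be spanned by $e_1$ and the corresponding maximizer $q\perp e_1$. Then $b_1=s$, $b_2=-q^TMq$ and $a=|g^Tq|$. By (\ref{eq:value}), $b_2\ge-v-2m$. Consequently
\[
b_2+a\ge v,\qquad \frac{b_1+b_2}{2}\ge\frac{s-2m-v}{2}>v .
\]
Hence $\sigma_R\ge v>s/4-m$, which is the lower bound in (\ref{eq:quarter}).

\subsection{Optimality of the Factor Four}

For $\tau>\max(s,m)$ consider
\begin{equation}
\label{eq:lowerexample}
J=\begin{pmatrix}s&0&\alpha\\0&-m&0\\-\alpha&0&-\tau\end{pmatrix}\oplus(-\tau I_{N-3}).
\end{equation}
This matrix is stable whenever $\alpha^2>s\tau$, and it has $s_1=s$ and $s_2=-m$. Take $\alpha=\sqrt{s(\tau+m)}$. Every plane contains a unit vector $q$ with $q_1=0$. For such a vector, $a\le\alpha|q_3|$ and $b_2\le q^TSq\le-m-(\tau-m)q_3^2$. Therefore
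\[
\sigma_R\le-m+\frac{\alpha^2}{4(\tau-m)}\ \longrightarrow\ \frac s4-m\qquad(\tau\to\infty).
\]
This completes the proof of Theorem~\ref{th:growth}. For $m<s<4m$ and large $\tau$, the second law permits growing waves in these kinetics, but reciprocity forbids them.

\section{Multiscale Construction of the Wave Threshold}

\subsection{Paths of Diffusion Matrices}

A wave-unstable matrix may also be unstable to stationary patterns. To obtain a threshold we move from a stable to an unstable diffusion matrix without ever meeting a zero eigenvalue. Let $\Gamma(D)$ be the supremum of $\sigma$ over all modes and all $\mu\ge0$.

\begin{lemma}
\label{lem:onset}
Let $D_\theta$, $\theta\in[0,1]$, be a continuous path of dissipative matrices with $\Gamma(D_0)<0<\Gamma(D_1)$ and
\begin{equation}
\label{eq:noturing}
\det(\mu D_\theta-J)>0\qquad\text{for all }\mu\ge0,\ \theta\in[0,1].
\end{equation}
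Then some $D_\theta$ is a wave threshold. If $D_*$ is any dissipative wave threshold, then all modes of $D_*+c$ decay for $c>0$. For small $c<0$ some modes grow, and all growing modes are wave modes.
\end{lemma}

\begin{proof}
Every mode satisfies $\sigma\le s_1-\mu d_1$. Locally uniformly in $D$, the supremum defining $\Gamma$ is therefore attained on a bounded range of $\mu$, and $\Gamma$ is continuous. Thus $\Gamma(D_\theta)=0$ for some $\theta$, and (\ref{eq:noturing}) excludes $\lambda=0$.

Adding $c$ to $D_*$ shifts each eigenvalue by $-c\mu$, which gives decay for $c>0$ and growth for $c<0$. A real growing mode would have $0<\lambda\le|c|\mu$ with $\mu$ bounded. If such modes existed along a sequence $c\to0^-$, then $J-\mu D_*$ would be singular for some $\mu$, a contradiction.
\end{proof}

This proves (iii)$\Rightarrow$(ii) in Theorem~\ref{th:second}. It also clarifies the determinant test of \cite{Source}. A negative value of $\det(k^2D-J)$ signals a positive \emph{real} eigenvalue. At a wave threshold this determinant is positive for every $k$, so its sign does not detect the linear onset of waves.

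\subsection{Cross-Diffusion of Schr\"odinger Type}
\label{sec:schroedinger}

We prove (i)$\Rightarrow$(iii) in Theorem~\ref{th:second} when $s_2<0$. The case $s_2\ge0$ follows from Theorem~\ref{th:onset}, whose proof is independent. In the splitting (\ref{eq:split}) take the dissipative matrices
\begin{equation}
D(h,c)=\begin{pmatrix}c&-h^T\\h&cI\end{pmatrix},\qquad c>0 .
\end{equation}
On the plane of $e_1$ and $h$ they act as multiplication by $c+i|h|$, as in a damped Schr\"odinger equation. We have
\begin{equation}
\det\big(\mu D(h,c)-J\big)=\det(\mu c-J')\,\varphi(\mu c,\,g+\mu h).
\end{equation}

The first part of the path keeps $h=g$ and lowers $c$. Condition (\ref{eq:noturing}) holds for every $c>0$, because $\varphi(\lambda,(1+\mu)g)\ge\varphi(\lambda,g)>0$. To see that the path starts from stability, choose $X\succ0$ with $\sym(XJ)\prec0$ by Lyapunov's theorem. For large $c$ we have $\sym(XD(g,c))\succ0$, and hence $\Gamma<0$.

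The second part keeps $c=c_0$ small and turns $h$. Choose $e=\pm e_2$ with $e^TZ(0)g\ge0$, and put $h_\theta=(1-\theta)g+\theta e$. Then $h_\theta^TZ(0)g\ge0$, with strict inequality for $\theta<1$. Hence $h_\theta\ne0$ on $[0,1]$, and
\begin{equation}
\label{eq:turn}
\varphi(0,g+\mu h_\theta)\ge\varphi(0,g)>0 .
\end{equation}
The function $\varphi(\lambda,y)$ is positive for $\lambda>s$. It is also positive for large $|y|$, uniformly in $\lambda\in[0,s]$. Thus (\ref{eq:noturing}) holds for $\mu\ge\mu_0$, with $\mu_0$ independent of $\theta$ and $c_0$. For $\mu\le\mu_0$ it follows from (\ref{eq:turn}) by uniform continuity once $c_0$ is small.

At the end of the path,
\[
J-\mu D(e,c_0)=J+\mu(e_1e^T-e\,e_1^T)-\mu c_0 .
\]
The antisymmetric matrix in brackets has the simple eigenvalue $i$, with eigenvector $z=(e_1+ie)/\sqrt2$. For $c_0=0$ and $\mu\to\infty$, first-order perturbation theory gives an eigenvalue $i\mu+z^*Jz+o(1)$. Its real part tends to $(s_1+s_2)/2>0$. Fixing a large $\mu$ shows that $\Gamma(D(e,c_0))>0$ for all small $c_0$. Lemma~\ref{lem:onset} now supplies the threshold.

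\subsection{A Reciprocal Cascade of Diffusion Scales}

Under reciprocity no antisymmetric part is available. We use widely separated diffusivities instead, and rotate their principal axes. In a fixed basis this separation of scales goes back to Fisher and Fuller \cite{FisherFuller}, and it is used for reaction-diffusion systems in \cite{VC,VCK}. The additional step here is to show that the axes can be turned from a stable to an unstable position without crossing a stationary instability.

We use the following terms for subspaces of $\RR^N$.
\begin{itemize}
\item $V$ is \emph{regular} if $\det(-J_V)>0$.
\item $V$ is \emph{simple} if it is regular and $S_V$ is nonsingular with at most one positive eigenvalue.
\item $V$ is \emph{negative} if $S_V\prec0$. All its subspaces are then simple.
\item A \emph{source plane} is a regular plane with $\tr J_\Pi>0$. These are the planes in Theorem~\ref{th:onset}.
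\item A \emph{chain} in $V$ is a flag $V_1\subset\dots\subset V_n=V$ of regular subspaces with $\dim V_j=j$.
\end{itemize}
All these conditions are open. In particular, the connected components of the set of chains are path connected.

\subsubsection{From chains to diffusion matrices}

\begin{lemma}
\label{lem:cascade}
Suppose that every chain in $\RR^N$ can be joined, through chains, to one whose $V_2$ is a source plane. Then a reciprocal wave threshold exists.
\end{lemma}

\begin{proof}
Choose an orthogonal $O_0$ that brings $J$ to real Schur form, with equal diagonal entries in each $2\times2$ block. All diagonal entries are negative, and the two off-diagonal entries of each such block have opposite signs. The leading principal minors of $-O_0^TJO_0$ are therefore positive, so the columns of $O_0$ generate a chain. The Schur form also stays stable when any nonnegative diagonal matrix is subtracted from it.

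Join this chain to one with a source plane $\Pi$. Lift the path to orthogonal matrices $O_\theta$ whose first $j$ columns span $V_j(\theta)$, and set
\begin{equation}
D_\theta=O_\theta\diag(\epsilon^{N-1},\dots,\epsilon,1)\,O_\theta^T .
\end{equation}
We have just seen that $\Gamma(D_0)<0$. By expansion in principal minors, the coefficient of $\mu^l$ in $\det(\mu D_\theta-J)$ is
\[
\epsilon^{l(l-1)/2}\big[\det(-J_{V_{N-l}(\theta)})+O(\epsilon)\big],
\]
uniformly in $\theta$, where the empty determinant is $1$. For small $\epsilon$ all coefficients are positive, which gives (\ref{eq:noturing}).

Finally take $\theta=1$ and $\mu=\epsilon^{5/2-N}$. As $\epsilon\to0$, the two eigenvalues of $\mu D_1$ on $\Pi$ tend to zero and the others tend to infinity. The Schur complement of $\lambda+\mu D_1-J$ onto $\Pi$ thus converges to $\lambda-J_\Pi$, locally uniformly in $\lambda\in\mathbb C$. By Hurwitz's theorem, two eigenvalues of $J-\mu D_1$ converge to those of $J_\Pi$, which have positive real parts. Hence $\Gamma(D_1)>0$, and Lemma~\ref{lem:onset} applies.
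\end{proof}

\subsubsection{Moving a chain}

We need four observations. In the first three, $V$ is regular.

(A) By Cramer's rule, the hyperplane of $V$ with normal $n\in V$ is regular exactly when
\[
Q_V(n):=n^T(-J_V)^{-1}n>0 .
\]
Since $Q_V(J_Vy)=-y^TSy$, regular hyperplanes exist exactly when $S_V$ has a negative eigenvalue. Given two of them, choose the signs of their normals $n_0,n_1$ so that the symmetric bilinear form of $Q_V$ is nonnegative on the pair. The normals $(1-\theta)n_0+\theta n_1$ then define a path of regular hyperplanes, all containing the intersection of the two. We call this path their \emph{segment}.

(B) Suppose that each hyperplane $H_\theta$ on a path in $V$ has a nonempty, connected set of chains. Then all chains of $V$ that pass through some $H_\theta$ lie in one component. Indeed, small rotations of $V$ carry a chain through $H_\theta$ to chains through the nearby hyperplanes, so the component is locally constant in $\theta$.

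(C) If $\Pi\subset V$ is a regular plane, then $W=V\cap(J_V^T\Pi)^\perp$ is a complement of $\Pi$ in $V$. The bilinear form $x^TJy$ is block triangular on $\Pi\oplus W$. Hence, for $U\subset W$, the sum $\Pi\oplus U$ is regular exactly when $U$ is. In particular $W$ is regular.

(D) Suppose that $S_U$ has a positive eigenvalue and a kernel vector $z$ with $A_Uz\ne0$. Then $U$ contains a source plane through $z$. To see this, choose $x\in U$ with $x\perp z$, $x^TSx>0$ and $x^TAz\ne0$. The plane of $x$ and $z$ has positive trace and determinant $a^2>0$. If $U$ is regular, the condition $A_Uz=J_Uz\ne0$ holds automatically.

\begin{lemma}
\label{lem:simple}
If $V$ is simple, its set of chains is nonempty and connected. If $V$ also contains a source plane, some chain has a source plane as its $V_2$.
\end{lemma}

\begin{proof}
We use induction on $n=\dim V$. The first statement is clear if $V$ is negative, because every flag is then a chain. This includes $n=1$. Otherwise $S_V$ has one positive and $n-1\ge1$ negative eigenvalues. By (A) regular hyperplanes exist, and a generic one is simple. So chains exist.

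The negative hyperplanes of $V$ are the $S$-orthogonal complements of the lines on which $S$ is positive. They form a connected set. By (B), all chains through negative hyperplanes lie in one component.

Now take any chain, and perturb it so that $V_{n-1}$ is simple. Then $V_{n-1}$ contains a negative subspace $U$ of dimension $n-2$. By induction we can move the chain inside $V_{n-1}$ until $V_{n-2}=U$. The $S$-orthogonal complement of $U$ in $V$ is an indefinite plane, so $U$ lies in a negative hyperplane $H$ of $V$. Moving $V_{n-1}$ along the segment to $H$, with the lower subspaces fixed, takes the chain into the component just found.

For the second statement, note that source planes form an open set and that the map $\Pi\mapsto W$ in (C) is a homeomorphism of Grassmannians. We can therefore choose a source plane for which $S_\Pi$ and $S_W$ are both nonsingular. Then $\Pi$ and $W$ are simple. By (C), a chain in $\Pi$ and a chain in $W$ combine into a chain of $V$ with $V_2=\Pi$.
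\end{proof}

\begin{lemma}
\label{lem:two}
If $s_1>0$ and $s_2\ge0$, every chain in $\RR^N$ can be joined to one whose $V_2$ is a source plane.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $S$. We have $r\ge2$, because $\tr S<0<s_1$. Perturb the chain so that $S_{V_j}$ is nonsingular for all $j\le r$. Then $S_{V_r}$ has as many positive eigenvalues as $S$.

If $s_2=0$, put $j=r+1$. If $s_2>0$, let $j$ be the first index for which $S_{V_j}$ has two positive eigenvalues; here $j\ge3$ because $V_1$ is negative. In both cases $j\ge3$ and $V_{j-1}$ is simple. Write $V=V_j$.

It suffices to find a path of simple hyperplanes of $V$ from $V_{j-1}$ to one that contains a source plane. Lemma~\ref{lem:simple} and (B) then move the chain inside $V$ as required, with $V_j,\dots,V_N$ fixed.

\emph{Case $s_2=0$.} Here $S_V$ has one positive eigenvalue and a one-dimensional kernel, spanned by $z$. By (D) there is a source plane $\Pi\subset V$ through $z$. We claim that $\Pi$ lies in a regular hyperplane $H$ of $V$. For $j=3$ take $H=\Pi$. For $j\ge4$ use the complement $W$ from (C). The space $W\oplus\RR z$ has dimension at least three, so $S$ takes a negative value on it, and hence on $W$. By (A), $W$ has a regular hyperplane $U$, and $H=\Pi\oplus U$ is regular by (C).

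The simple hyperplane $V_{j-1}$ does not contain $z$. On the segment from $V_{j-1}$ to $H$, therefore, only the endpoint contains $z$. All earlier hyperplanes are complements of $\ker S_V$ and are thus simple. Those close to $H$ contain a source plane.

\emph{Case $s_2>0$.} Here $S_V$ is nonsingular with two positive eigenvalues. For the rest of the proof we drop the subscript $V$ from $S$ and $A$. Write the hyperplanes of $V$ as $H(y)=V\cap(Sy)^\perp$. If $y^TSy>0$, the compression of $S$ to $H(y)$ is nonsingular with one positive eigenvalue. If $y^TSy=0$, it has one positive eigenvalue and kernel $\RR y$. If $y^TSy<0$, it has two positive eigenvalues.

Suppose first that some regular $H(y)$ has $y^TSy\le0$. Follow the segment from $V_{j-1}$ towards it, up to the first point where $y^TSy=0$. That hyperplane contains a source plane by (D). So do the simple hyperplanes just before it, and we are done.

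It remains to treat the case in which every regular hyperplane is simple. Put $T=S^{-1}A$. Both $1+T=S^{-1}J_V$ and $1-T=S^{-1}J_V^T$ are invertible. Since $ST(1-T^2)^{-1}$ is antisymmetric,
\begin{equation}
\label{eq:QT}
Q_V(Sy)=-y^TS(1+T)^{-1}y=-y^TS(1-T^2)^{-1}y .
\end{equation}
We use the S-lemma \cite{Polik}: if real quadratic forms satisfy $q_1\le0\Rightarrow q_0\ge0$, and $q_1$ takes a negative value, then $q_0+\gamma q_1\ge0$ for some $\gamma\ge0$. Apply it with $q_1=y^TSy$ and $q_0=-Q_V(Sy)$. It gives
\[
G:=SR\succeq0,\qquad R:=(1-T^2)^{-1}+\gamma .
\]

We show that $R=0$. The matrix $GT$ is antisymmetric. Hence $T$ is skew-adjoint for the inner product that $G$ induces on $V/\ker R$. The map $R$ identifies this quotient with $\ran R$ and commutes with $T$. On $\ran R$, therefore, $T^2$ is diagonalizable with nonpositive eigenvalues, and $R$ is diagonalizable with positive eigenvalues. As $R$ is self-adjoint for the form $S$, it follows that $V=\ker R\oplus\ran R$ is an $S$-orthogonal sum and that $S$ is positive definite on $\ran R$.

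Since $S$ has a negative eigenvalue, $\ker R\ne0$. Thus $\gamma>0$, and on $\ker R$ we have $T^2=\kappa^2$ with $\kappa^2=1+1/\gamma>1$. The form $S$ is nonsingular on $\ker R$ and vanishes on each of the eigenspaces $T=\pm\kappa$. These eigenspaces therefore have the same dimension $l$, and $S$ has $l$ positive directions on $\ker R$. In particular $l\in\{1,2\}$. Now
\[
0<\det(-J_V)=\det(-S)\det(1+T).
\]
Here $\det(-S)>0$, and $\det(1+T)$ has the sign of $(1-\kappa^2)^l$. So $l=2$. No positive direction is left for $\ran R$, whence $R=0$ and $j=4$.

Equation (\ref{eq:QT}) now reads $Q_V(Sy)=\gamma\,y^TSy$. The null cone of $S$ is three-dimensional, so it contains a vector $z$ outside the two eigenplanes of $T$. Then $Az=STz$ is not parallel to $Sz$, and (D) gives a source plane in $H(z)$. For $y$ near $z$ with $y^TSy>0$, the hyperplane $H(y)$ is regular and still contains a source plane. The segment from $V_{j-1}$ to $H(y)$ consists of regular, hence simple, hyperplanes.
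\end{proof}

The positive statements of Theorem~\ref{th:onset} follow. If $s_1>0$ and $s_2\ge0$, combine Lemmas~\ref{lem:cascade} and \ref{lem:two}. If a source plane exists and $s_2<0$, then $s_1>0$ and $\RR^N$ is simple, so we combine Lemmas~\ref{lem:cascade} and \ref{lem:simple}. Together with Sec.~\ref{sec:schroedinger}, this also completes the proof of Theorem~\ref{th:second}.

\subsubsection{Kinetics for which a stationary pattern always comes first}

We prove the last statement of Theorem~\ref{th:onset}. Let $s=s_1>0$ and $m=-s_2>0$. If $s\le m$, any stable example (\ref{eq:lowerexample}) will do, by Theorem~\ref{th:second}. If $s>m$, take (\ref{eq:lowerexample}) with
\begin{equation}
N=3,\qquad\tau=4s,\qquad\alpha^2=4s^2+\eta,\qquad0<\eta<\frac{m^3}{4s}.
\end{equation}
Let $D$ be reciprocal, and put $K=\mu D+m\,e_2e_2^T$. Let $C_{ii}$ be the diagonal cofactors of $K$, and let $E$ be their sum. Then $\det(\lambda+\mu D-J)=\lambda^3+p_1\lambda^2+p_2\lambda+p_3$, where
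\begin{subequations}
\begin{align}
p_1&=\tr K+3s,\\
p_2&=E+3sK_{22}-\mu X+\eta,\qquad X:=s(D_{33}-4D_{11}),\\
p_3&=\det K-sC_{11}+4sC_{33}+\eta K_{22}.
\end{align}
\end{subequations}

Suppose that $D$ has a neutral wave mode. After rescaling $D$ we may assume that it occurs at $\mu=1$. There $p_1p_2=p_3$, so
\[
p_1X=p_1E+3sp_1K_{22}-\det K-4sC_{33}+sC_{11}+\eta(p_1-K_{22}).
\]
Since $K\succ0$, we have $E\tr K\ge9\det K$, $E\ge C_{33}$ and $p_1K_{22}\ge C_{33}$. These imply
\[
\tfrac12p_1E+\tfrac52sp_1K_{22}\ge\det K+4sC_{33}.
\]
Using also $E\ge m(D_{11}+D_{33})$ and $s>m$, we obtain
\begin{equation}
\label{eq:Xbound}
X\ge\tfrac12(E+sK_{22})\ge\tfrac m2\tr D .
\end{equation}

Now let $\mu>0$ be arbitrary, and let $\hat K$ be the Schur complement of $K_{22}$ in $K$, indexed by $1$ and $3$. Then
\[
p_3/K_{22}=\det\hat K-s\hat K_{33}+4s\hat K_{11}+\eta .
\]
Positive definiteness gives $\det\hat K\le\mu^2D_{11}D_{33}$, $\hat K_{11}\le\mu D_{11}$ and $\hat K_{33}\ge\mu D_{33}-\mu^2D_{22}D_{33}/m$. With $\xi=\mu\tr D$ and (\ref{eq:Xbound}),
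\[
\frac{p_3}{K_{22}}\le\eta-\mu X+\mu^2D_{33}\Big(D_{11}+\frac smD_{22}\Big)\le\eta-\frac m2\,\xi+\frac{s}{4m}\,\xi^2 .
\]
At $\xi=m^2/s$ the right-hand side equals $\eta-m^3/(4s)<0$. At that wavenumber there is a positive real eigenvalue, so $D$ is not a wave threshold. Theorem~\ref{th:onset} is proved.

\subsection{Nonlinear Wave Trains}

Each threshold produces travelling solutions of the full equation. The argument is the usual degree method for Hopf bifurcation at a possibly multiple eigenvalue \cite{Ize,CMY}. We include it because our constructions do not guarantee a simple eigenvalue.

\begin{corollary}
Let $f$ be of class $C^2$, and let $D_*$ be a dissipative wave threshold. Let $k_c$ be its largest neutral wavenumber, with neutral eigenvalue $i\omega_c$. For every small $\rho>0$ there are $c$ and $\omega$ such that Eq.~(\ref{eq:model}) with $D=D_*+c$ has a solution $u=U(k_cx+\omega t)$. Here $U$ is $2\pi$-periodic, and its first Fourier coefficient has norm $\rho$. As $\rho\to0$, $(c,\omega)\to(0,\omega_c)$.
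\end{corollary}

\begin{proof}
The profile solves $k_c^2(D_*+c)U''-\omega U'+f(U)=0$. The linear part has the Fourier multipliers $J-n^2k_c^2(D_*+c)-in\omega$. For $n\ne\pm1$ and $(c,\omega)$ near $(0,\omega_c)$ these are invertible by the choice of $k_c$, with inverses of order $(1+n^2)^{-1}$. The implicit function theorem in periodic $H^2$ therefore expresses these modes in terms of the first coefficient $w\in\mathbb C^N$. What remains is
\begin{equation}
\label{eq:reduced}
(B-\zeta)w+\mathcal N(w,\zeta)=0,\qquad B=J-k_c^2D_*,\qquad\zeta=ck_c^2+i\omega .
\end{equation}
The remainder $\mathcal N$ is continuous and $O(|w|^2)$. By translation invariance it commutes with $w\mapsto e^{i\phi}w$.

Let $\mathbb D$ be a small closed disc around $i\omega_c$ that contains no other eigenvalue of $B$. On $|w|=\rho$, the left side of (\ref{eq:reduced}) defines a section of a complex vector bundle of rank $N$ over $\mathbb{CP}^{N-1}\times\mathbb D$. For small $\rho$ this section is homotopic, without zeros on the boundary, to $(B'-\zeta)w$, where $B'$ is close to $B$ and has simple eigenvalues. The latter section is holomorphic. Its zeros are the eigenpairs of $B'$ with $\zeta\in\mathbb D$, and each counts $+1$. The total count is nonzero, so (\ref{eq:reduced}) has a solution. For this solution the smallest singular value of $B-\zeta$ is $O(\rho)$, whence $\zeta\to i\omega_c$.
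\end{proof}

\section{Conclusions}

Under the second law, a stable reaction can nucleate cross-diffusion waves as its first instability exactly when $s_1+s_2>0$. The same sum fixes the minimum width (\ref{eq:uncertainty}) of a growing wave packet. Under Onsager reciprocity, Eq.~(\ref{eq:sigmaR}) decides exactly whether waves can grow. For reactive kinetics, $s_1+4s_2\ge0$ guarantees that they can grow, and $s_2\ge0$ guarantees that they can come first.

These answers differ from both earlier theories. The Jacobian $-\diag(1,2,3,4)$ admits a wave instability with unrestricted cross-diffusion \cite{VCK}, but none with dissipative transport. In the other direction, take a THMC system made of two uncoupled, stable, reactive pairs, such as a thermo-chemical and a hydro-mechanical loop. Diagonal diffusion cannot amplify waves in it, because each pair keeps a negative trace. Yet $s_2>0$, so reciprocal cross-diffusion between the loops can make a wave the first instability.

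The criteria concern the existence of an admissible diffusion matrix for given stable kinetics. The matrices we construct may have widely separated diffusivities, and a particular material need not realize them. We have not treated the stability of the wave trains or finite-amplitude quasi-solitons. Two questions remain open under reciprocity: an exact description of the Jacobians with $s_2<0$ that have a wave threshold, and whether the condition $s_2\ge0$ can be relaxed for a fixed $N\ge4$.

\begin{thebibliography}{99}
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{37}, 405 (1931); \textbf{38}, 2265 (1931).
\bibitem{Turing} A. M. Turing, Philos. Trans. R. Soc. B \textbf{237}, 37 (1952).
\bibitem{Source} K. Regenauer-Lieb, M. Hu, and C. Schrank, \emph{Cross-diffusion waves as a mesoscopic uncertainty relationship for multi-physics instabilities}, arXiv:1907.10789 (2019).
\bibitem{SolidEarth} K. Regenauer-Lieb \emph{et al.}, \emph{Cross-diffusion waves resulting from multiscale, multi-physics instabilities: theory}, Solid Earth \textbf{12}, 869 (2021).
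\bibitem{Vanag} V. K. Vanag and I. R. Epstein, Phys. Chem. Chem. Phys. \textbf{11}, 897 (2009).
\bibitem{Tsyganov} M. A. Tsyganov and V. N. Biktashev, \emph{Classification of wave regimes in excitable systems with linear cross-diffusion}, arXiv:1408.3611 (2014).
\bibitem{VC} E. Villar-Sep\'ulveda and A. R. Champneys, \emph{General conditions for Turing and wave instabilities in reaction-diffusion systems}, J. Math. Biol. \textbf{86}, 39 (2023); arXiv:2609.28036.
\bibitem{Anma} A. Anma, K. Sakamoto, and T. Yoneda, Kodai Math. J. \textbf{35}, 215 (2012).
\bibitem{VCK} E. Villar-Sep\'ulveda, A. R. Champneys, and A. L. Krause, \emph{Designing reaction-cross-diffusion systems with Turing and wave instabilities}, J. Math. Biol. \textbf{91} (2025); arXiv:2409.06860.
\bibitem{Aslyamov} T. Aslyamov, F. Avanzini, \'E. Fodor, and M. Esposito, Phys. Rev. Lett. \textbf{131}, 138301 (2023).
\bibitem{Evans} D. Evans, Y. Shen, and A. K. Omar, \emph{Emergent nonreciprocity in open thermodynamically-consistent chemical reaction networks}, arXiv:2604.18528 (2026).
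\bibitem{Neubert} M. G. Neubert, H. Caswell, and J. D. Murray, Math. Biosci. \textbf{175}, 1 (2002).
\bibitem{Monti} A. Monti, \emph{Pattern formation: reactivity is not necessary for chemotaxis-driven instabilities}, arXiv:2608.03685 (2026).
\bibitem{Casimir} H. B. G. Casimir, Rev. Mod. Phys. \textbf{17}, 343 (1945).
\bibitem{Smith} R. A. Smith, Proc. R. Soc. Edinburgh A \textbf{104}, 235 (1986).
\bibitem{Muldowney} J. S. Muldowney, Rocky Mountain J. Math. \textbf{20}, 857 (1990).
\bibitem{FisherFuller} M. E. Fisher and A. T. Fuller, Proc. Cambridge Philos. Soc. \textbf{54}, 417 (1958).
\bibitem{Polik} I. P\'olik and T. Terlaky, \emph{A survey of the S-lemma}, SIAM Rev. \textbf{49}, 371 (2007).
\bibitem{Ize} J. Ize, \emph{Bifurcation theory for Fredholm operators}, Mem. Amer. Math. Soc., no. 174 (1976).
\bibitem{CMY} S.-N. Chow, J. Mallet-Paret, and J. A. Yorke, Nonlinear Anal. \textbf{2}, 753 (1978).
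\end{thebibliography}

\end{document}
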